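# Ramsey and Nash-Williams combinatorics via one maximal family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of Farmaki's partition theorems for the thin Schreier families $(\mathcal A_\xi)_{\xi<\omega_1}$: (a) the extension of Ramsey's theorem to countable ordinals, and (b) the ordinal strengthening of the Nash-Williams theorem. The proof of (a) takes one maximal family of finite sets and then picks the homogeneous set point by point. It needs no induction on rank, no fusion of infinite sets and no ultrafilter. We derive (b) without computing the Cantor–Bendixson index of the Schreier families. Hereditary families and trees are treated together, and for trees one more ordinal is decided than in the original theorem.

*Mathematics Subject Classification:* Primary 05D10; Secondary 05C55.
*Keywords and phrases:* thin families, Schreier families, Nash-Williams theorem, strong Cantor–Bendixson index.

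## Introduction

This paper gives simpler proofs of the main results of Farmaki ([F2], 2004): a Ramsey theorem for every countable ordinal (Theorem A), and the strengthened Nash-Williams theorems that follow from it (Theorems B, B′, C). No partition theorem is assumed, not even Ramsey's, and no lemma of [F2] is used without proof.

The families concerned go back to Schreier ([S], 1930) and Alspach–Argyros ([A-A], 1992). Farmaki ([F1], 1998) arranged thin versions of them into a system $(\mathcal A_\xi)_{\xi<\omega_1}$, recalled in Definition 1.1, whose members are uniform in the sense of Pudlák–Rödl ([P-R], 1982). For finite $k$ the family $\mathcal A_k$ consists of all $k$-element sets, so the first theorem contains Ramsey's theorem [R]. We write $[M]$ for the set of infinite subsets of $M$, and $\mathcal F|L$ for the members of $\mathcal F$ contained in $L$.

**Theorem A (Ramsey theorem for countable ordinals).** *For every family $\mathcal F$ of finite subsets of $\mathbb N$, every $M\in[\mathbb N]$ and every $\xi<\omega_1$, some $L\in[M]$ satisfies*
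$$\mathcal A_\xi|L\subseteq\mathcal F\qquad\text{or}\qquad(\mathcal A_\xi|L)\cap\mathcal F=\emptyset .$$

Since $\mathcal A_\xi$ is thin, this is an instance of Nash-Williams' theorem on thin families ([N-W], 1965). There are three established ways to prove it.

1. *Induction on $\xi$*, as in [F2]. Each step applies the inductive hypothesis infinitely often to a decreasing sequence of infinite sets, and then diagonalizes.
2. *Combinatorial forcing* ([N-W], [G-P]; see [T], [D-K-P]). A fusion produces an infinite set that accepts or rejects each of its finite subsets, and a second construction propagates rejection.
3. *The ultrafilter proof* (see Avigad [Av]), the shortest we know. One takes a nonprincipal ultrafilter and extends the colouring to initial segments by a transfinite recursion of ultrafilter limits. One then picks points along which the extended colouring does not change.

Our proof is closest to the third, and its last step is taken from there. The difference is that the ultrafilter and the transfinite recursion are both replaced by a single maximal family of finite sets. This family is itself the extended colouring, and its one-point extensions generate the only filter needed. We know of no earlier appearance of this argument.

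For hereditary families, the strong Cantor–Bendixson index $s_L$ of Argyros–Mercourakis–Tsarpalias ([A-M-T], 1998; Definition 2.3 below) indicates which alternative of Theorem A can be obtained.

**Theorem B (Strengthened Nash-Williams theorem for hereditary families).** *Let $\mathcal F$ be hereditary and $M\in[\mathbb N]$.*

**[Case 1]** *If $\mathcal F|M$ is not pointwise closed, then $\mathcal F$ contains all finite subsets of some $L\in[M]$.*

**[Case 2]** *Otherwise $\xi^{\mathcal F}_M=\sup\{s_L(\mathcal F):L\in[M]\}$ is countable, and for each $\xi<\omega_1$:*

- **2(i)** *if $\xi^{\mathcal F}_M>\xi+1$, then $\mathcal A_\xi|L\subseteq\mathcal F$ for some $L\in[M]$;*
- **2(ii)** *if $\xi^{\mathcal F}_M<\xi+1$, then each $I\in[M]$ has an infinite subset $L$ with $(\mathcal A_\xi|L)\cap\mathcal F=\emptyset$;*
- **2(iii)** *if $\xi^{\mathcal F}_M=\xi+1$, either alternative of Theorem A can occur.*

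Related dichotomies for the generalized Schreier families are in [A-M-T], Judd [J] and Gasparis [Ga]. The proof of Theorem B in [F1] and [F2] computes the index of the hereditary closure of $\mathcal A_\xi$, by a further transfinite induction with diagonalizations at both successor and limit stages. We avoid that computation. Each initial segment of a member of $\mathcal A_\xi$ carries an ordinal, and we compare this ordinal directly with the derivatives of $\mathcal F$.

Theorem B′ of [F2] is the version for trees. There it has a separate proof, and 2(ii) is obtained under the stronger hypothesis $\xi^{\mathcal F}_M<\xi$. Theorem 3.1 below proves both versions at once, with the thresholds of Theorem B. It yields Farmaki's uniform version of Gowers' formulation [Go] of the Nash-Williams theorem.

**Theorem C (Strengthened Nash-Williams theorem in Gowers' form).** *For every tree $\mathcal F$ there is $L\in[\mathbb N]$ with one of the following properties:*

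(i) *all finite subsets of $L$ lie in $\mathcal F$;*

(ii) *for some $\xi_0<\omega_1$ and all $I\in[L]$, the unique initial segment of $I$ in $\mathcal A_{\xi_0}$ lies outside $\mathcal F$.*

**Notation.** Throughout, $\mathbb N=\{1,2,\dots\}$, and $[M]^{<\omega}$ is the set of finite subsets of $M$. The letters $s,t,u$ denote finite subsets of $\mathbb N$, and a *family* is a subset of $[\mathbb N]^{<\omega}$. "Almost all" means all but finitely many.

We write $s<t$ if every element of $s$ is below every element of $t$, and we abbreviate $s<\{n\}$ to $s<n$. The relations "initial segment" and "proper initial segment" are written $\preceq$ and $\prec$. A family is *thin* if it has no members $s\prec t$. It is a *tree* if it is closed under initial segments, and *hereditary* if it is closed under subsets. The family $\mathcal F^\star$ consists of the initial segments of members of $\mathcal F$, and
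$$\mathcal F_h=\{s:\text{ every subset of }s\text{ lies in }\mathcal F\}$$
is the largest hereditary subfamily of $\mathcal F$. Topological terms refer to pointwise convergence of characteristic functions.

## 1. The thin Schreier system and the Ramsey theorem for countable ordinals

This section contains the whole proof of Theorem A. The only property of $\mathcal A_\xi$ that it uses is thinness.

**Definition 1.1 (The thin Schreier system [F2]).** For families $\mathcal P,\mathcal Q$ put
$$\mathcal P\oplus\mathcal Q=\{s\cup t: s\in\mathcal P,\ t\in\mathcal Q,\ s<t\}.$$
For each nonzero countable limit ordinal $\lambda$, fix successor ordinals $\lambda_1<\lambda_2<\cdots$ with supremum $\lambda$.

**(1)** $\mathcal A_0=\{\emptyset\}$ and $\mathcal A_1=\{\{n\}:n\in\mathbb N\}$.

**(2)** If $\xi=\omega^{\alpha+1}$, put $\xi(n)=\omega^\alpha\cdot n$. If $\xi=\omega^\lambda$ with $\lambda$ a nonzero limit, put $\xi(n)=\omega^{\lambda_n}$. In both cases
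$$\mathcal A_\xi=\{s\neq\emptyset: s\in\mathcal A_{\xi(\min s)}\}.$$

**(3)** Otherwise $\xi$ has Cantor normal form $\omega^{\alpha_1}+\dots+\omega^{\alpha_k}$ with $\alpha_1\ge\dots\ge\alpha_k$ and $k\ge2$. Write $\xi=\gamma+\delta$, where $\delta$ is the last term and $\gamma$ is the sum of the others. Then
$$\mathcal A_\xi=\mathcal A_\delta\oplus\mathcal A_\gamma .$$

Unfolding (3) gives $\mathcal A_\xi=\mathcal A_{\omega^{\alpha_k}}\oplus\dots\oplus\mathcal A_{\omega^{\alpha_1}}$, so these are exactly the families of [F2, Definition 1.3]. Note that $\emptyset\in\mathcal A_\xi$ only for $\xi=0$.

**Lemma 1.2.** *Each $\mathcal A_\xi$ is thin.*

**Proof.** We follow the recursion. Case (1) is clear. In (2), two $\preceq$-comparable members have the same minimum $n$, so both lie in the thin family $\mathcal A_{\xi(n)}$. In (3), suppose $s\cup t\preceq s'\cup t'$, with both sets decomposed as in $\mathcal A_\delta\oplus\mathcal A_\gamma$. Then $s$ and $s'$ are comparable, so $s=s'$. Hence $t\preceq t'$, so $t=t'$. ∎

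The next lemma is the familiar last step of the ultrafilter proof of Ramsey's theorem.

**Lemma 1.3 (Selection).** *Suppose that sets $X_s\subseteq M$ are given for all finite $s$, and that any finitely many of them have infinite intersection. Then there is $L\in[M]$ such that $n\in X_s$ whenever $s\cup\{n\}\subseteq L$ and $s<n$.*

**Proof.** Choose $l_1<l_2<\cdots$ with $l_k\in\bigcap\{X_s:s\subseteq\{l_1,\dots,l_{k-1}\}\}$, and let $L=\{l_1,l_2,\dots\}$. ∎

By Lemma 1.2, Theorem A is the case $\mathcal A=\mathcal A_\xi$ of the following theorem of Nash-Williams.

**Theorem 1.4 (= Theorem A, for every thin family).** *Let $\mathcal A$ be a thin family, $\mathcal F$ any family and $M\in[\mathbb N]$. Then some $L\in[M]$ satisfies $\mathcal A|L\subseteq\mathcal F$ or $(\mathcal A|L)\cap\mathcal F=\emptyset$.*

**Proof.** For a family $\mathcal G$ put $\mathcal G(s)=\{n: s<n,\ s\cup\{n\}\in\mathcal G\}$. These sets can only grow when $\mathcal G$ grows. A *$\mathcal G$-set* is a set of the form
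$$M\cap\mathcal G(s_1)\cap\dots\cap\mathcal G(s_k),\qquad k\ge0,\quad s_1,\dots,s_k\in\mathcal G\setminus\mathcal A .$$
Call $\mathcal G$ *admissible* if $\mathcal G\cap\mathcal A\subseteq\mathcal F$ and every $\mathcal G$-set is infinite.

The empty family is admissible. So is the union of a chain of admissible families, because any $s_1,\dots,s_k$ in the union lie in one member of the chain. By Zorn's lemma there is a maximal admissible family $\mathcal G$. It has two properties.

**(a)** *If $s\in\mathcal A$, then $s\in\mathcal G\iff s\in\mathcal F$.*

Indeed, $\mathcal G\cap\mathcal A\subseteq\mathcal F$, and adjoining a member of $\mathcal A\cap\mathcal F$ preserves admissibility.

**(b)** *If $s\notin\mathcal A$, then the set*
$$X_s=\{n\in M:\ s\cup\{n\}\in\mathcal G\iff s\in\mathcal G\}$$
*contains almost all elements of some $\mathcal G$-set.*

If $s\in\mathcal G$, the $\mathcal G$-set $M\cap\mathcal G(s)$ will do. If $s\notin\mathcal G$, then by maximality some $(\mathcal G\cup\{s\})$-set is finite. That set contains $Y\cap\mathcal G(s)$ for some $\mathcal G$-set $Y$. Thus $s\cup\{n\}\notin\mathcal G$ for almost all $n\in Y$, which proves (b).

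Put $X_s=M$ for $s\in\mathcal A$. The $\mathcal G$-sets are infinite and closed under finite intersections, so by (b) Lemma 1.3 applies and gives $L\in[M]$.

Let $t\in\mathcal A|L$. No proper initial segment of $t$ lies in $\mathcal A$. So membership in $\mathcal G$ never changes as we pass from $\emptyset$ to $t$ by adding the elements of $t$ in increasing order. Together with (a), this gives
$$t\in\mathcal F\iff t\in\mathcal G\iff\emptyset\in\mathcal G ,$$
and the last condition does not depend on $t$. ∎

**Remark 1.5.** (i) Dependent choice suffices in place of Zorn's lemma. List the finite sets as $t_1,t_2,\dots$ and start from the empty family. At step $k$, pass to an admissible extension containing $t_k$ if there is one. The union is a maximal admissible family.

(ii) Step (b) adapts the usual proof that a maximal filter is an ultrafilter. That only countably many sets need to be decided was already exploited by Avigad [Av], who decides them by transfinite recursion along a well-founded tree. Above, the order in which the sets are decided is irrelevant, and well-foundedness is never used.

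## 2. The thin Schreier system and the strong Cantor–Bendixson derivatives

In this section we attach ordinals to the initial segments of members of $\mathcal A_\xi$ (Lemma 2.1, Corollary 2.2) and compare them with the derivatives of a given family (Proposition 2.4). The first lemma is a form of [F2, Proposition 1.7].

**Lemma 2.1.** *For $0<\xi<\omega_1$ and $n\in\mathbb N$ there are ordinals $\xi[n]<\xi$ such that:*

(i) *if $\{n\}<s$, then $\{n\}\cup s\in\mathcal A_\xi\iff s\in\mathcal A_{\xi[n]}$;*

(ii) *if $\beta<\xi$, then $\xi[n]\ge\beta$ for almost all $n$.*

**Proof.** In the three cases of Definition 1.1 put, respectively,
$$1[n]=0,\qquad \xi[n]=\xi(n)[n],\qquad(\gamma+\delta)[n]=\gamma+\delta[n].$$
The inequality $\xi[n]<\xi$ and statement (i) follow by induction. In case (3) one uses the identity $\mathcal A_{\eta}\oplus\mathcal A_\gamma=\mathcal A_{\gamma+\eta}$ for $\eta=\delta[n]<\delta$. It holds because the normal form of $\gamma+\eta$ is that of $\gamma$ followed by that of $\eta$.

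Statement (ii) is trivial for $\xi=1$, and it passes from $\delta$ to $\gamma+\delta$. For case (2), let $n\ge2$ and write $\lambda_n=\mu_n+1$. Then
$$\omega^{\alpha+1}[n]=(\omega^\alpha\cdot n)[n]\ge\omega^\alpha\cdot(n-1),\qquad\text{and hence}\qquad\omega^\lambda[n]=\omega^{\mu_n+1}[n]\ge\omega^{\mu_n}.$$
These lower bounds increase to $\omega^{\alpha+1}$ and $\omega^\lambda$ respectively. ∎

We iterate this operation along a finite set, in the manner of Ketonen–Solovay [K-S]. Let $-1$ be a symbol below all ordinals, and put $0[n]=(-1)[n]=-1$. Define
$$\xi[\emptyset]=\xi,\qquad\xi[s]=\xi[n_1][n_2]\cdots[n_k]\quad\text{for }s=\{n_1<\dots<n_k\}.$$

**Corollary 2.2.** *We have $s\in\mathcal A_\xi$ if and only if $\xi[s]=0$. If $s\prec I\in[\mathbb N]$ and $\xi[s]\ge0$, then $s\preceq t\prec I$ for some $t\in\mathcal A_\xi$. In particular, every $I\in[\mathbb N]$ has exactly one initial segment in $\mathcal A_\xi$.*

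**Proof.** The first assertion follows from Lemma 2.1(i) by induction on $|s|$. As $s$ is extended along $I$, the value $\xi[s]$ strictly decreases through ordinals for as long as it is positive, so it reaches $0$. For the last assertion take $s=\emptyset$ and use thinness. ∎

**Definition 2.3 (Strong Cantor–Bendixson index [A-M-T]).** For a hereditary family $\mathcal H$ and $L\in[\mathbb N]$, put $\mathcal H^0_L=\mathcal H|L$ and
$$\mathcal H^{\beta+1}_L=\{s\in\mathcal H^\beta_L:\ s\cup\{n\}\in\mathcal H^\beta_L\text{ for almost all }n\in L\},$$
with intersections at limit stages. The index $s_L(\mathcal H)$ is the least $\beta$ with $\mathcal H^\beta_L=\emptyset$, when there is one. The derivatives are hereditary and decreasing, so
$$s_L(\mathcal H)>\beta\iff\emptyset\in\mathcal H^\beta_L .$$

In [F2] a member $s$ of a hereditary family $\mathcal K\subseteq[L]^{<\omega}$ survives derivation if it is a cluster point of $\mathcal K|(s\cup I)$ for every $I\in[L]$. This is the same condition, since $s$ is such a cluster point exactly when $s\cup\{n\}\in\mathcal K$ for infinitely many $n\in I$.

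**Proposition 2.4 (Comparison).** *Let $\mathcal F$ be a tree, $\mathcal H=\mathcal F_h$ and $\xi<\omega_1$.*

(i) *If $I\in[\mathbb N]$ and $\emptyset\in\mathcal H_I^{\xi+1}$, then $\mathcal A_\xi|L\subseteq\mathcal F$ for some $L\in[I]$.*

(ii) *If $L\in[\mathbb N]$ and $\mathcal A_\xi|L\subseteq\mathcal F$, then $\emptyset\in\mathcal H^\xi_L$.*

**Proof.** (i) Call $s$ *good* if $\xi[s]\ge0$ and $s\in\mathcal H_I^{\xi[s]+1}$. By hypothesis $\emptyset$ is good. If $s$ is good and $\xi[s]>0$, then for almost all $n\in I$ we have $s<n$ and
$$s\cup\{n\}\in\mathcal H_I^{\xi[s]}\subseteq\mathcal H_I^{\xi[s][n]+1},$$
so that $s\cup\{n\}$ is good. Let $X_s$ be the set of these $n$, and put $X_s=I$ for all other $s$. Take $L\in[I]$ from Lemma 1.3.

If $t\in\mathcal A_\xi|L$, then $\xi[s]>0$ for all $s\prec t$. So the initial segments of $t$ are good, one after another. In particular $t\in\mathcal H\subseteq\mathcal F$.

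(ii) We show by induction on $\beta$ that, for finite $s\subseteq L$,
$$\xi[u]\ge\beta\ \text{ for all }u\subseteq s\quad\Longrightarrow\quad s\in\mathcal H^\beta_L .$$
The assertion is the case $s=\emptyset$, $\beta=\xi$.

For $\beta=0$, Corollary 2.2 shows that each $u\subseteq s$ is an initial segment of a member of $\mathcal A_\xi|L$. Hence each $u\subseteq s$ lies in the tree $\mathcal F$, and $s\in\mathcal H$. Limit stages are immediate.

Suppose that $\xi[u]\ge\beta+1$ for all $u\subseteq s$. Apply Lemma 2.1(ii) to these finitely many ordinals. For almost all $n\in L$ we get $\xi[u\cup\{n\}]\ge\beta$ for all $u\subseteq s$. By the inductive hypothesis, $s$ and all these sets $s\cup\{n\}$ lie in $\mathcal H^\beta_L$. Hence $s\in\mathcal H_L^{\beta+1}$. ∎

## 3. The strengthened Nash-Williams theorems

We now combine Theorem A with Proposition 2.4. A hereditary family is a tree with $\mathcal F_h=\mathcal F$, so the next statement contains both Theorem B and Theorem B′ (Theorems 3.7 and 3.10 of [F2]).

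**Theorem 3.1 (= Theorems B and B′, for hereditary families and for trees).** *Let $\mathcal F$ be a tree and $M\in[\mathbb N]$.*

**[Case 1]** *If $\mathcal F_h|M$ is not pointwise closed, then $[L]^{<\omega}\subseteq\mathcal F$ for some $L\in[M]$.*

**[Case 2]** *Otherwise $\xi^{\mathcal F}_M=\sup\{s_L(\mathcal F_h):L\in[M]\}$ is a countable ordinal, and the following hold for each $\xi<\omega_1$.*

- **2(i)** *If $\xi^{\mathcal F}_M>\xi+1$, then $\mathcal A_\xi|L\subseteq\mathcal F$ for some $L\in[M]$.*
- **2(ii)** *If $\xi^{\mathcal F}_M<\xi+1$, then for each $I\in[M]$ there is $L\in[I]$ with $(\mathcal A_\xi|L)\cap\mathcal F=\emptyset$, or equivalently $\mathcal F|L\subseteq\mathcal A_\xi^\star\setminus\mathcal A_\xi$.*
- **2(iii)** *If $\xi^{\mathcal F}_M=\xi+1$, then some $L\in[M]$ satisfies $\mathcal A_\xi|L\subseteq\mathcal F$ or $(\mathcal A_\xi|L)\cap\mathcal F=\emptyset$. Each alternative can occur, even for hereditary families.*

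**Proof.** Put $\mathcal H=\mathcal F_h$. The theorem is trivial for $\mathcal F=\emptyset$, so we may assume $\emptyset\in\mathcal H$.

**[Case 1]** Take a set $L\subseteq M$ in the closure of $\mathcal H|M$ but not in $\mathcal H|M$. Every finite subset of $L$ is contained in a member of $\mathcal H$, and so belongs to $\mathcal H$. Thus $L$ is infinite and $[L]^{<\omega}\subseteq\mathcal F$.

**[Case 2]** The closed family $\mathcal H|M$ has no infinite chain $s_1\prec s_2\prec\cdots$, since such a chain converges to an infinite set. It therefore carries the rank function
$$\rho(s)=\sup\{\rho(s\cup\{n\})+1:\ s<n,\ s\cup\{n\}\in\mathcal H|M\},$$
whose values are countable. For $L\in[M]$, induction on $\beta$ shows that $s\in\mathcal H^\beta_L$ implies $\rho(s)\ge\beta$. So every $s_L(\mathcal H)$ is defined, and $\xi^{\mathcal F}_M\le\rho(\emptyset)+1<\omega_1$.

**2(i)** Some $I\in[M]$ has $s_I(\mathcal H)>\xi+1$. Apply Proposition 2.4(i).

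**2(ii)** Take $L\in[I]$ from Theorem A. If $\mathcal A_\xi|L\subseteq\mathcal F$, then Proposition 2.4(ii) gives $s_L(\mathcal H)\ge\xi+1>\xi^{\mathcal F}_M$, which is impossible. So $(\mathcal A_\xi|L)\cap\mathcal F=\emptyset$.

Since $\mathcal F$ is a tree, this says that no $s\in\mathcal F|L$ has an initial segment in $\mathcal A_\xi$. By Corollary 2.2 and thinness, the finite sets with no such initial segment are exactly the members of $\mathcal A_\xi^\star\setminus\mathcal A_\xi$.

**2(iii)** The dichotomy is Theorem A. For examples with $\xi=\omega$, similar to those in [F2], consider the hereditary families
$$\mathcal S_j=\{\emptyset\}\cup\{s\ne\emptyset:|s|+j\le\min s\},\qquad j=0,1,2,\dots$$
None of them contains all finite subsets of an infinite set, so they are closed by Case 1. From the definition, $(\mathcal S_j)^k_L=\mathcal S_{j+k}|L$ for finite $k$. Hence $(\mathcal S_j)^\omega_L=\{\emptyset\}$ and $s_L(\mathcal S_j)=\omega+1$ for every $L\in[\mathbb N]$. The family $\mathcal A_\omega=\{s\neq\emptyset:|s|=\min s\}$ is contained in $\mathcal S_0$ and is disjoint from $\mathcal S_1$. ∎

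**Proof of Theorem C.** Apply Theorem 3.1 with $M=\mathbb N$. Case 1 gives (i). In Case 2 put $\xi_0=\xi^{\mathcal F}_{\mathbb N}$. By 2(ii) there is $L\in[\mathbb N]$ with $(\mathcal A_{\xi_0}|L)\cap\mathcal F=\emptyset$. By Corollary 2.2 each $I\in[L]$ has exactly one initial segment in $\mathcal A_{\xi_0}$. This segment is contained in $L$, so it lies outside $\mathcal F$. ∎
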